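\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\PP}{{\cal P}}
\newcommand{\R}{{\cal R}}

\title{The fourth power moment of $\Delta(x)$\\ and small sums of four square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the asymptotic formula for the fourth power moment of the error term in the divisor problem with remainder $O(T^{25/14+\e})$. The earlier exponents were $53/28$ (Zhai) and $15/8$ (Kong). The same saving is obtained for the circle problem and for cusp forms. The main step is a new bound for the number of small non-zero sums of four square roots.
\end{abstract}

\section{Introduction and main results}

Write $\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1)$. Much of the evidence for the conjecture $\Delta(x)\ll x^{1/4+\e}$ comes from power moments. For the fourth power, Tsang [13] obtained
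\begin{equation}\label{main}
\int_2^T\Delta^4(x)\,dx=\frac{3c_2}{64\pi^4}T^2+O(T^{2-\vartheta+\e})
\end{equation}
with $\vartheta=1/23$, where
$$c_2=\sum_{\sqrt{n_1}+\sqrt{n_2}=\sqrt{n_3}+\sqrt{n_4}}\ \prod_{j=1}^4d(n_j)n_j^{-3/4}.$$
The saving was raised to $2/41$ by Zhai [14] and to $1/12$ by Ivi\'c and Sargos [7]. With the spacing theorem of Robert and Sargos [12], Zhai [15] reached $3/28$. Kong [10] then obtained $1/8$, the best value recorded in the recent survey [16]. We show that $\vartheta=3/14$ is admissible.

\medskip
{\bf Theorem 1.} For every $\e>0$,
$$\int_2^T\Delta^4(x)\,dx=\frac{3c_2}{64\pi^4}T^2+O(T^{25/14+\e}).$$

The proof also applies to the error term $P(x)$ of the circle problem, and to the summatory function $A(x)$ of the Fourier coefficients of a holomorphic cusp form of weight $k$ for $SL_2(\mathbb Z)$.

\medskip
{\bf Corollary 1.} There is a constant $C$ such that
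$$\int_2^TP^4(x)\,dx=CT^2+O(T^{25/14+\e}).$$

{\bf Corollary 2.} There is a constant $B$, depending on the form, such that
$$\int_2^TA^4(x)\,dx=BT^{2k}+O(T^{2k-3/14+\e}).$$

These results come from a counting theorem. For $1\le N_1\le N_2\le N_3\le N_4$ and $\delta>0$, let $\A$ be the number of ${\bf n}\in\mathbb N^4$ with $n_j\sim N_j$ such that, for some choice of signs,
$$0<|\pm\sqrt{n_1}\pm\sqrt{n_2}\pm\sqrt{n_3}\pm\sqrt{n_4}|\le\delta .$$

{\bf Theorem 2.} Uniformly in the $N_j$ and $\delta$,
\begin{equation}\label{spacing}
\A\ll N_4^{\e}(N_1N_2N_3N_4)^{3/4}\big(\delta^{3/7}+\delta(N_1N_2)^{1/4}\big).
\end{equation}

The second term corresponds to the expected number of solutions. The difficulty lies in very small $\delta$, where the bound of [12] is dominated by its diagonal term. There we use two arguments, both based on the determinant method of Bombieri and Pila [1] in the approximate form due to Heath-Brown [4].

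The first argument passes to the equation $r^2-ms^2=q$. For $q=-1$ this was studied by Estermann [3] and Heath-Brown [5], and we follow the factorization used in [5]. The second regards $\bf n$ as a rational point near a quartic surface, and uses auxiliary forms on narrow rectangles in a well-chosen direction. In both, exceptionally small forms are controlled by a measure estimate in the spirit of Kleinbock and Margulis [9].

\medskip
{\bf Remark.} If $3/7$ could be replaced by $1/2$ in \eqref{spacing}, Section 3 would give the remainder $O(T^{7/4+\e})$. We have not been able to prove this, and we do not claim that $25/14$ is optimal.

\medskip
{\bf Notations.} We write $n\sim N$ for $N/2<n\le N$. The small number $\e>0$ may change from line to line, and implied constants may depend on it. The letters $c$ and $C$ denote suitably small and large positive constants.

\section{The spacing of square roots}

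From now on $K=N_4$, $X=N_1N_2$ and $\Pi=N_1N_2N_3N_4$. Lemmas 1 and 2 are known. The first bound in Lemma 1 is Lemma 3 of [15], which rests on [12]. The second combines Lemmas 5 and 6 of [15], which go back to [7].

\medskip
{\bf Lemma 1.} If $\delta\le1$ and $N_3\asymp K$, then
\begin{align}
\A&\ll K^\e\,\Pi^{1/2}\prod_{j=1}^4(1+\delta N_j^{3/2})^{1/4},\label{RS}\\
\A&\ll \delta XK^{3/2}+XK^{1/2+\e}.\label{IS}
\end{align}

{\bf Lemma 2.} If $\sum\pm\sqrt{n_j}=0$, then either the $n_j$ are equal in pairs, or they have the same square-free part. There are $O((XN_3)^{1/2})$ solutions of the second kind with $n_j\asymp N_j$.

\begin{proof}
The square roots of square-free numbers are linearly independent over $\mathbb Q$. For each common square-free part $g$, there are $O((XN_3)^{1/2}g^{-3/2})$ choices of $n_1,n_2,n_3$.
\end{proof}

For $n_j=x_j^2$ let $Q({\bf n})=\prod(x_1\pm x_2\pm x_3\pm x_4)$. Multiplying out the eight factors gives
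\begin{equation}\label{Q}
Q=r^2-16n_1n_2s^2,\quad s=n_1+n_2-n_3-n_4,\quad r=s^2+4n_1n_2-4n_3n_4.
\end{equation}

{\bf Lemma 3.} Let $K$ be large and $\delta\le K^{-3/2}$. Every $\bf n$ counted by $\A$ satisfies
$$0<|Q({\bf n})|\le D:=C\delta N_1^{1/2}N_2K^2.$$

\begin{proof}
Choose the signs of the $x_j$ so that $\eta=\sum x_j$ satisfies $0<|\eta|\le\delta$. Up to sign, the other factors are $\eta-2x_j$ for $1\le j\le4$ and $\eta-2(x_1+x_j)$ for $2\le j\le4$. This gives the upper bound. None of these factors vanishes, since a non-zero sum of at most two of the $x_j$ has modulus $\gg K^{-1/2}$.
\end{proof}

\section{Proof of Theorem 1}

Assume Theorem 2. Let $T\le x\le2T$ and $y=T^{1/2}$. Let $\R_1$ and $\R_2$ be the sums of $d(n)n^{-3/4}\cos(4\pi\sqrt{nx}-\pi/4)$ over $n\le y$ and over $y<n\le T$, respectively. Voronoi's formula truncated at $N\ll x$ has error $O(x^{1/2+\e}N^{-1/2})$, see [6]. Taking $N=T$ and $N=y$, we find
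$$\Delta(x)=\frac{x^{1/4}}{\pi\sqrt2}(\R_1+\R_2)+O(T^\e),\qquad \R_2\ll T^\e .$$
Squaring out and integrating term by term then gives
\begin{equation}\label{tail}
\int_T^{2T}x\R_2^4\,dx\ll T^{1+\e}\int_T^{2T}\R_2^2\,dx\ll T^{2+\e}y^{-1/2}=T^{7/4+\e}.
\end{equation}

For $j=0,1,2$ we expand $I_j=\int_T^{2T}x\R_1^{4-j}\R_2^j\,dx$ according to the frequencies $\eta=\sum\pm\sqrt{n_i}$. In each term at least two of the $n_i$ are at most $y$. By the first derivative test and Theorem 2, the terms with $\eta\ne0$ contribute
$$\ll T^{3/2+\e}\max_{\delta\ge T^{-1/2}}\delta^{-1}(\delta^{3/7}+\delta y^{1/2})\ll T^{25/14+\e}.$$
A term with $\eta=0$ and three equal signs carries the factor $\cos(\pi/2)=0$. By Lemma 2, the part of $c_2$ with $\max n_i>y$ is $O(y^{-1/2+\e})$. Hence
$$I_0=\frac{3c_2}8\int_T^{2T}x\,dx+O(T^{25/14+\e}),\qquad I_1,I_2\ll T^{25/14+\e}.$$
We also have $|\R_1\R_2^3|\le\R_1^2\R_2^2+\R_2^4$, so with \eqref{tail} this evaluates $\int x(\R_1+\R_2)^4dx$. By H\"older's inequality, the error $O(T^\e)$ in Voronoi's formula costs $O(T^{7/4+\e})$. Thus
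$$\int_T^{2T}\Delta^4(x)\,dx=\frac{3c_2}{32\pi^4}\int_T^{2T}x\,dx+O(T^{25/14+\e}),$$
and Theorem 1 follows by dyadic summation.

The functions $P(x)$ and $x^{-(k-1)/2}A(x)$ have truncated Voronoi formulas of the same shape, with coefficients $O(n^\e)$; see [6] and [8]. This proves the corollaries.

\section{Preliminary lemmas for Theorem 2}

All degrees below are bounded in terms of $\e$. An irreducible form means a primitive integral form irreducible over $\mathbb Q$. We use three standard facts.

\smallskip
(A) The supremum norm of polynomials on a box is multiplicative up to constants. It changes by a bounded factor when the box is doubled, and it controls the derivatives once the box is rescaled to unit size. If $g$ has degree $k$, then $|g|\le s\sup|g|$ on a proportion $O(s^{1/k})$ of the box (Remez's inequality). A side of the box may also be an arc of the unit circle.

\smallskip
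(B) Let $\phi_1,\dots,\phi_n$ be independent smooth functions with bounded derivatives, on a box with sides $\rho_1,\rho_2,\dots$. By Cramer's rule, the set $\{{\bf c}:\sup|\sum c_i\phi_i|\le1\}$ has volume $\gg1/\sup|\det\phi_i(P_j)|$, where the $P_j$ run over the box. By Taylor's formula, this determinant is $\ll$ the largest product of $n$ distinct monomials $\rho_1^{i_1}\rho_2^{i_2}\cdots$ occurring in the expansions.

\smallskip
(C) For a normed space $\cal V$ of real forms of a given degree or bidegree, let $\vol\cal V$ be the volume of the unit ball, the integral forms having covolume 1. Suppose that the norms are multiplicative up to constants, that $G$ is irreducible, and that $G{\cal V}'$ is the space of its multiples in $\cal V$. Then
\begin{equation}\label{vol}
\vol{\cal V}\ll\|G\|^{-\dim{\cal V}'}\,\vol{\cal V}'\cdot\vol({\cal V}/G{\cal V}').
\end{equation}
This follows from Gauss's lemma, since the volume of a symmetric convex body is at most that of a central section times that of the corresponding projection.

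\medskip
{\bf Lemma 4.} Let $1\le D\le R^{1/2}$. There are $O(DR^{13/24+\e})$ pairs $(q,s)$ with $0<|q|\le D$ such that $s^2$ divides $r^2-q\neq0$ for some $r\asymp R$ coprime to $s$.

\begin{proof}
At the cost of a factor $\log R$ we may assume that $s$ is odd. Fix $q$, and choose one $r$ for each $s$. We work in $\mathbb Q(\sqrt q)$, read as $\mathbb Q\times\mathbb Q$ when $q$ is a square. Let $q_0\le4|q|$ be the modulus of its discriminant. Subscripts $1,2$ denote conjugates.

The ideal $\mathfrak a=(s,r+\sqrt q)$ has norm $s$ and no rational factor, and $\mathfrak a^2$ divides $r+\sqrt q$. Choose an integral ideal $\mathfrak c$ of norm $\ll q_0^{1/2}$ such that $\mathfrak{ac}=(\zeta)$ is principal. Then
$$r+\sqrt q=\zeta^2\omega,\qquad \zeta\text{ primitive in }\mathfrak c,\quad\omega\in\mathfrak c^{-2}.$$
Fix $\mathfrak c$, in one of $O(q_0^{1/2+\e})$ ways. After a division into $O(\log^2R)$ cases,
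\begin{align*}
(\zeta_1,\zeta_2)&=t\,(Z_1e^{\iota\sigma},\ Z_2e^{-\iota\sigma}),\\
(\omega_1,\omega_2)&=t'R\,\big(Z_1^{-2}e^{-2\iota\sigma}(1+\iota w),\ Z_2^{-2}e^{2\iota\sigma}(1-\iota w)\big).
\end{align*}
Here the $Z_j$ are fixed real numbers, $t,t'\asymp1$, $|\sigma|\le\pi$ and $w=|q|^{1/2}/r$. We take $\iota=1$ if $q>0$, and $\iota=i$, $Z_1=Z_2$ if $q<0$. Put
$$R^{-\xi}=|q|^{1/2}R^{-1},\qquad R^{\mu}=R^{13/24}|q|^{1/4}q_0^{-3/4}.$$
Then $3/4\le\xi\le1$ and $\mu\ge\xi-11/24-o(1)$, so $2\mu-\xi^2\gg1$.

Consider bihomogeneous forms $G(\zeta,\omega)$ in integral coordinates on $\mathfrak c\times\mathfrak c^{-2}$. Let $\|G\|_I$ be the supremum of $|G|$ for $\sigma\in I$, $|w|\le CR^{-\xi}$ and $|t|,|t'|\le C$. An integral form of norm less than 1 vanishes at every solution with $\sigma\in I$. Bisect $[-\pi,\pi]$ repeatedly into intervals $I$ of length $\asymp R^{-\mu}$.

\emph{An auxiliary form.} In bidegree $(2E,E)$ the dimension is $N=(2E+1)(E+1)$, and only monomials $\sigma^iw^k$ with $k\le E$ occur. Take $N$ such monomials, $2E+1+m_k$ of them with exponent $k$, so that $\sum m_k=0$. Their weights $i\mu+k\xi$ have sum at least
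$$NE\Big(\mu+\frac\xi2\Big)+\sum_k\Big(\frac{\mu m_k^2}2+\xi\Big(k-\frac E2\Big)m_k\Big)
\ge NE\Big(\mu+\frac\xi2-\frac{\xi^2}{48\mu}-O(E^{-1})\Big).$$
The coordinates $\zeta_j/Z_j$ and $\omega_jZ_j^2/R$ will be called normalized. Passing from them to integral coordinates multiplies volumes by $\asymp(q_0^{3/4}/R)^{NE}$. So (B) gives
\begin{equation}\label{v1}
\log_R\vol\ge NE\Big(\frac1{24}-\frac{\xi^2}{48\mu}-O(E^{-1})\Big)\gg NE
\end{equation}
for large $E$. By Minkowski's theorem and (A), there is an irreducible $G$ of bounded bidegree $(a,b)$ with $\|G\|_I<1$.

Suppose that $I$ contains $\sim n$ solutions, where $n\ge R^\e$. Their $\zeta$ are pairwise non-proportional, so $b\ge1$. If $a=0$, then $b=1$.

\emph{The case $a+2b\ge4$.} The forms of bidegree $(E_1,E_2)$ modulo $G$ make up a space of some dimension $m$. We claim that its volume is $\ll n^{-m(m-1)/2}$. By the Yomdin--Gromov lemma (see [11]), the curve $G=0$ in the rescaled box is covered by $O(1)$ parametrized arcs with bounded derivatives up to any fixed order. Cut these into $cn$ equal pieces. By B\'ezout's theorem, some piece has so many solutions that $m$ of them give a non-zero integral evaluation determinant. For forms of norm at most 1 that determinant is $\ll n^{-m(m-1)/2}$. This proves the claim.

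Now take $E$ large in terms of $\e$. Apply \eqref{vol} repeatedly, starting from $(2E,E)$ and subtracting $(a,b)$ as long as possible. The last space has volume $O(1)$, by the claim. At every earlier step $m=aE_2+bE_1+O(1)$. The ratio $E_1/E_2$ moves away from $a/b$, so $(aE_2+bE_1)^2\ge\frac12(a+2b)^2E_1E_2$. Comparison with \eqref{v1} yields
$$\|G\|_I\ll n^{-(a+2b)^2/4+\e}.$$

Both lattices contain two independent vectors with bounded normalized coordinates, so $\|G\|_{[-\pi,\pi]}\gg1$. Let $I_0$ be the largest ancestor of $I$ with $\|G\|_{I_0}<1$. Then $\|G\|_{I_0}\asymp1$. Moreover $I_0$ determines $\pm G$, since two coprime forms have $O(1)$ common zeros. The coefficients of the powers of $w$ in $G$ are, up to a factor of modulus $\asymp1$, polynomials of degree at most $a+2b$ in $e^{2\iota\sigma}$. By (A), the intervals $I$ in question fill a proportion $O(n^{-1+\e})$ of $I_0$. Summing over $I_0$ and $n$ gives $O(R^{\mu+\e})$ solutions.

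\emph{The cases $(a,b)=(0,1),(1,1)$.} Here $\omega=g\varphi(\zeta)$, where $g\in\mathbb Q$ and $\varphi$ is integral, of height $R^{O(1)}$, and either constant or linear and invertible. The content of $\omega$ divides $2q$, so $g$ takes $O(R^\e)$ values. For each of them, $\zeta_1^2\omega_1-\zeta_2^2\omega_2=2\sqrt q$ prescribes a non-zero value of a non-degenerate binary quadratic form or of a binary cubic form. An irreducible integral cubic form takes a value $l\ne0$ at $O(|l|^\e)$ primitive points [2]. With the divisor bound, this leaves $O(R^\e)$ solutions in $I$, unless the form is a multiple of a cube.

In that last case the solutions lie on a rational line, along which
$$\zeta_1^2\omega_1=r(y)+\sqrt q,\qquad\zeta_2^2\omega_2=r(y)-\sqrt q$$
identically in the parameter $y$. Comparing degrees shows that neither $\zeta_j$ is constant. Thus $r(y)$ is a rational cubic with critical values $\pm\sqrt q$. It follows that $r^2=qx^2(4x^2-3)^2$ with $x^2\in\mathbb Q$. If $4x^2=A/B$ in lowest terms, then $4r^2B^3=qA(A-3B)^2$. So $B^3\mid q$, the number $Aq/B^3$ is a square, and $A\ll R^{2/3}$. For each $q$ this allows $O(R^{1/3+\e})$ values of $r$ in all, and hence of $s$.

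Finally,
$$\sum_qq_0^{1/2}R^\mu=R^{13/24}\sum_q(|q|/q_0)^{1/4}\ll DR^{13/24}.\qedhere$$
\end{proof}

{\bf Lemma 5.} For $D>0$ put $Z=D(KX^{1/2})^{13/24}$. The number of $\bf n$ with $n_1\asymp N_1$, $n_2\asymp N_2$, $n_3,n_4\asymp K$ and $0<|Q({\bf n})|\le D$ is
$$\ll K^\e\big(DX^{1/2}+\min(Z,X^{3/5}Z^{2/5})\big)\ll K^\e Z.$$

\begin{proof}
We may assume $1\le D\ll K^4$, and we use \eqref{Q}. If $s=0$, then $r=-4(n_1-n_3)(n_1-n_4)\neq0$, which gives $O(K^\e N_1D^{1/2})$ vectors. Otherwise $|r|$, $|s|$ and $m=16n_1n_2$ determine $\bf n$ in $O(K^\e)$ ways.

We first count triples with $r\ge0$, $s\sim S$, $(r,s)=1$ and $0<|r^2-ms^2|\le D'$. Since $r/s-\sqrt m\ll D'S^{-2}X^{-1/2}$, there are $O(X+D'X^{1/2})$ of them. This is $O(D'X^{1/2})$ unless $D'\le cX^{1/2}$. In that case $r\asymp R:=SX^{1/2}$, and each pair $(r^2-ms^2,s)$ comes from $O(K^\e(1+R/S^2))$ values of $r$. If $R>S^2$ we get $O(K^\e D'X^{1/2})$ again. If $R\le S^2$, then $D'\le R^{1/2}$ and Lemma 4 gives $O(D'R^{13/24+\e})$.

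For $(r,s)=g$ we take $D'=D/g^2$ and $S\ll K/g$. It remains to sum $DX^{1/2}g^{-2}+\min(X,Zg^{-5/2})$ over $g$.
\end{proof}

For the next lemma, fix an integer $J$ and a $\rho$-separated subset $\PP$ of a unit square, with $\rho\le1/2$. Call a set \emph{thin} if its intersection with $\PP$ lies on a curve of degree at most $J$. For a rectangle $R$, let $R^*$ be its concentric dilate by the factor 13.

\medskip
{\bf Lemma 6.} There are a direction $\omega$ and a set $\PP'\subset\PP$ with $|\PP'|\ge|\PP|/2$ having the following property. If $R$ has width $\rho$, its long side has direction $\omega$, and $R^*$ is thin, then $|R\cap\PP'|\ll_J\log^2(1/\rho)$.

\begin{proof}
For $P\in\PP$ and $l=2^j\rho\le4$, let $T_\omega$ be the rectangle centred at $P$ with direction $\omega$, half-length $l$ and half-width $\rho$. Let ${\cal C}(P,l)$ consist of the irreducible curves of degree at most $J$ through $P$ that contain more than $J^2$ points of $\PP\cap T_\omega$, for some $\omega$ with $3T_\omega$ thin. If $|\omega-\omega'|\le\rho/l$, then $T_{\omega'}\subset3T_\omega$. Hence $|{\cal C}(P,l)|\ll l/\rho$ by B\'ezout's theorem.

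Let $n=C\log(1/\rho)$. Each of these curves meets the circle of radius $nl$ about $P$ in $O(1)$ points. Call $\omega$ \emph{bad} for $P$ if, for some $l$, such a point is within $\rho$ of the line through $P$ with direction $\omega$. The bad directions have measure $O(1/C)$. So some $\omega$ is bad for at most half of the points. Let $\PP'$ consist of the others.

If $R^*$ is thin, then $R\cap\PP'$ is covered by $O(1)$ connected subsets $\Gamma\subset R$ of irreducible curves. Order the points on $\Gamma$ in the direction $\omega$, and split them into consecutive groups of $J^2+1$. Give each group the least $l=2^j\rho$, $j\ge0$, that bounds its extent in this direction. For a point $P$ of the group, the curve belongs to ${\cal C}(P,l)$. Since $\omega$ is not bad for $P$, the connected set $\Gamma$ lies within $nl$ of $P$. Hence only $O(n)$ groups have this value of $l$; for $l=\rho$ we use the separation. Now sum over $l$.
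\end{proof}

\section{Proof of Theorem 2}

We may take $K$ large. If $\delta\ge K^{-1/2}$, the trivial bound $\A\ll\delta XN_3K^{1/2}$ suffices. Otherwise we may assume $N_3\asymp K$. If $\delta\ge K^{-3/2}$, then \eqref{RS} gives $\A\ll\delta X^{1/2}K^{5/2+\e}$. The geometric mean of this and the last term of \eqref{IS} is $O(K^\e\delta^{1/2}\Pi^{3/4})$, which also suffices.

So let $\delta<K^{-3/2}$, and let $D\ge1$ be as in Lemma 3. Fix the signs of $x_j=\pm\sqrt{n_j}$ and put $\eta=\sum x_j$. A \emph{solution} now means a primitive $\bf n$ with $n_j\sim N_j$ and $0<|\eta|\le\delta$.

\subsection{Coordinates}

Write $N_1=K^\alpha$, $N_2=K^\beta$, $D=K^\nu$, and put
$$h=\frac{6+7\alpha+3\beta}{16},\qquad\lambda=2+\alpha+\beta-\nu,\qquad z=\nu+\frac{13}{48}(2+\alpha+\beta).$$
Let $H=K^h$ and $\theta=K^{-\lambda}\asymp\delta N_1^{-1/2}$. Note that $Z=K^z$ and $h\ge\alpha$. We shall choose $\mu$ with
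\begin{equation}\label{mu}
\max(h,1/2)\le\mu\le2\lambda/5.
\end{equation}
Let $\rho\asymp K^{-\mu-\e}$ be a power of 2.

Put $\kappa_j=(N_j/K)^{1/2}$. For $\xi=(U,V)$ set $u=\kappa_1U$, $v=(\kappa_1\kappa_2)^{1/2}V$ and
$${\bf p}=(u,v,1,-1-u-v),\qquad\Phi(\xi,W)=K(p_1^2,p_2^2,p_3^2,p_4^2+\kappa_1W).$$
A solution equals $(n_3/K)\Phi(\xi,W)$, where $u=x_1/x_3$, $v=x_2/x_3$ and $|W|\le C\theta$. We call $\xi$ its \emph{position}, and say that the solution lies in a plane set if $\xi$ does. Positions satisfy $|U|\asymp|p_4|\asymp1$ and $|V|\asymp K^{(\beta-\alpha)/4}$. They lie in $O(K^{(\beta-\alpha)/4})$ dyadic squares of small constant side, which we call \emph{cells}.

At a base point $\xi$, put $\tau_j=y_j/(Kp_j^2)$ and define linear forms in ${\bf y}\in\mathbb R^4$ by
$$L_0=\tau_3,\quad L_1=\frac U2(\tau_1-\tau_3),\quad L_2=\frac V2(\tau_2-\tau_3),\quad L_3=\frac1{\kappa_1}\sum_jp_j\tau_j.$$
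Their determinant has modulus $\asymp H^{-4}$. At ${\bf y}=\Phi(\xi+(a,b),W)$ they take the values
\begin{equation}\label{L}
1,\qquad a+\frac{a^2}{2U},\qquad b+\frac{b^2}{2V},\qquad\psi_\xi(a,b)+\frac W{p_4},
\end{equation}
where
$$\psi_\xi(a,b)=\frac{\kappa_1a^2}{p_1}+\frac{\kappa_2b^2}{p_2}+\frac{(\kappa_1^{1/2}a+\kappa_2^{1/2}b)^2}{p_4}.$$
The form $\psi_\xi$ has bounded coefficients. Its determinant is $-\kappa_1\kappa_2/(p_1p_2p_4)$, of modulus $\asymp1$.

If an irreducible form $G({\bf y})$ vanishes at a solution, then on each cell
\begin{equation}\label{root}
\sup_\xi|G(\Phi(\xi,0))|\gg1.
\end{equation}
Indeed $Q\nmid G$ by Lemma 3, so $G(p_1^2,\dots,p_4^2)$ is a non-zero integral polynomial in $u,v$. Consider one of its monomials of highest degree, and use $\kappa_j\ge K^{-1/2}$.

\subsection{Covering the solutions by squares}

{\bf Lemma 7.} The solutions in a cell lie in $O(K^{f_1+\e})$ dyadic squares of side $\rho$, where
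$$f_1=\max\Big(\mu+\frac{64h^3}{27\lambda\mu},\ 2\mu+2h-\frac32(\lambda\mu^2)^{1/3}\Big).$$

\begin{proof}
Apply Lemma 6 to a maximal $\rho$-separated set $\PP$ of positions, with $J$ large in terms of $\e$. Enclose the cell in a comparable square with direction $\omega$. Halve its width until this is $\rho$. Then halve the length of each rectangle $R$ until $R^*$ is thin or $R$ is a square. Each final rectangle has $O(K^\e)$ points of $\PP'$. It is therefore enough to count, for each length $K^{-\mu'}\ge\rho$, the rectangles of width $\rho$ with $R^*$ not thin. We show that there are
\begin{equation}\label{rect}
\ll K^{\mu+\mu'-2\max(\sigma,0)+\e}
\end{equation}
of them, where $\sigma=\frac34(\lambda\mu\mu')^{1/3}-h$. The exponent increases with $\mu'$ until $\sigma=0$, and is convex afterwards. So \eqref{rect} implies the lemma.

We may assume $\sigma\ge\e$. Let $\|G\|_R$ be the supremum of $|G(\Phi(\xi,W))|$ for $\xi\in R^*$ and $|W|\le C\theta$. Let ${\cal V}_E$ be the space of forms of degree $E$, of dimension $N=\binom{E+3}3$. The $N$ smallest weights $i\mu+j\mu'+k\lambda$ have mean $\frac34E(\lambda\mu\mu')^{1/3}+O(1)$. Passing from the $L_j$ to the $y_j$ multiplies volumes by $\asymp H^{-NE}$. Thus (B) and \eqref{L} give
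\begin{equation}\label{v2}
\log_K\vol{\cal V}_E\ge\sigma E^4/6-O(E^3).
\end{equation}
So there is an irreducible $G$, of bounded degree $e$, with $\|G\|_R<1$.

Two coprime forms cannot both vanish at all solutions in $R^*$, since eliminating $y_4$ would show that $R^*$ is thin. By Minkowski's theorem, therefore, $\vol({\cal V}_E/G{\cal V}_{E-e})\ll1$. Apply \eqref{vol} in degrees $e,2e,\dots,E$. This gives
$$\log\vol{\cal V}_E\le\Big(\frac{E^4}{24e}+O(E^3)\Big)\log\|G\|_R^{-1}+O_E(1).$$
Taking $E$ large and comparing with \eqref{v2}, we get $\|G\|_R\ll K^{-4e\sigma+\e}$.

Let $R_0$ be the largest ancestor of $R$ with $\|G\|_{R_0}<1$. Then $\|G\|_{R_0}\asymp1$ by (A) and \eqref{root}. Also $R_0$ determines $\pm G$, because $R_0^*$ is not thin. The coefficients of the powers of $W$ in $G\circ\Phi$ have degree at most $2e$ in $\xi$. By (A), our rectangles fill a proportion $O(K^{-2\sigma+\e})$ of $R_0$. There are $O(\log K)$ generations of ancestors, and \eqref{rect} follows.
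\end{proof}

\subsection{Covering the solutions by conics}

Put
$$f=\frac{\beta-\alpha}4+\max\Big(f_1,\ 4h-\frac94\mu,\ 4h-\frac32\mu-\frac\lambda4\Big).$$

{\bf Lemma 8.} All but $O(K^{f+\e})$ solutions lie in a family of $O(K^{f+\e})$ disjoint dyadic squares, with sides in $[\theta^{1/2},\rho]$, such that the solutions in each square lie on a plane conic in $\mathbb P^3$. The conic is defined over $\mathbb Q$ and may be degenerate.

\begin{proof}
Let $B$ be a dyadic square of side $\ell\ge\theta^{1/2}$ in a cell, and take its centre as base point. Put
$$(l_0,l_1,l_2,l_3)=(L_0,L_1/\ell,L_2/\ell,L_3/\ell^2),\qquad\B=\{{\bf y}:\max|l_j|\le1\}.$$
The solutions in $B$ belong to $C\B$, which has volume $\asymp(H\ell)^4$. For a linear form $M$, \eqref{L} shows that
\begin{equation}\label{norm}
\|M\|_B:=\sup_{\B}|M|\asymp\sup_{\xi\in B}|M(\Phi(\xi,0))|.
\end{equation}

Let $\ell\le\rho$. Then any four solutions in $B$ are linearly dependent. Call $B$ \emph{planar} if its solutions span a hyperplane $M=0$, where $M$ is primitive and integral. In the coordinates $l_j$, the lattice in this hyperplane has covolume $\asymp1/n_B$, with $n_B=(H\ell)^4/\|M\|_B$. Hence $n_B\gg1$, and $B$ contains $O(n_B)$ solutions. They satisfy
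$$l_0l_3-\psi_\xi(l_1,l_2)\ll\ell+\theta\ell^{-2}.$$
This quaternary form is uniformly non-degenerate, so its restriction to the hyperplane has norm $\gg1$. The integral $6\times6$ determinant of the quadratic monomials at six solutions is therefore $O(n_B^4(\ell+\theta\ell^{-2}))$. Thus the solutions lie on a conic unless $n_B\gg(\ell+\theta\ell^{-2})^{-1/4}$.

We claim that, summed over the planar squares of side $\ell$ in a cell,
\begin{equation}\label{planes}
\sum n_B\ll K^\e H^4\ell^2.
\end{equation}
Let $B_0$ be the largest ancestor of $B$ in the cell with $\|M\|_{B_0}<c$. Then $M$ vanishes at all solutions in $B_0$, so $B_0$ determines $\pm M$. By \eqref{root} and \eqref{norm}, $\|M\|_{B_0}\asymp1$. Write $M=\sum c_jl_j$ relative to $B_0$, and rescale $B_0$ to a unit square. Since the cells are small, \eqref{L} leaves two possibilities for the quadratic polynomial $M(\Phi(\xi,0))$. If $|c_3|\gg1$, its Hessian is uniformly non-degenerate. Otherwise the polynomial or one of its first derivatives has modulus $\gg1$ throughout. In both cases it is $O(s)$ on a proportion $O(s\log(2/s))$ of $B_0$, for $s\le1$. Summing over $B_0$ and over dyadic $s\asymp\|M\|_B\gg\ell^2$ proves \eqref{planes}.

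Start with the squares of Lemma 7. Subdivide any square whose solutions are not on a conic, down to side $\asymp\theta^{1/2}$. By \eqref{planes}, $O(K^\e H^4\ell^2(\ell+\theta\ell^{-2})^{1/4})$ squares of side $\ell$ are subdivided in each cell, and $O(K^\e H^4\theta)$ solutions remain at the end. Both bounds are $\ll K^\e H^4(\rho^{9/4}+\rho^{3/2}\theta^{1/4})$.
\end{proof}

\subsection{Solutions on lines and conics}

Let $B$ be a square of Lemma 8. We divide its solutions into $O(1)$ \emph{pieces}. Apart from one kind of piece, which is treated by induction, we show that a piece with $m\ge K^{2\e}$ solutions yields a vector
\begin{equation}\label{short}
{\bf e}\in\mathbb Z^4\setminus\{0\},\qquad{\bf e}\in\varsigma\B,\qquad|Q({\bf e})|\le\varsigma^4D,\qquad\varsigma\asymp K^\e/m.
\end{equation}

\emph{Non-singular conics.} Such a conic forms one piece. Parametrize it by a vector $\varphi$ of integral binary quadratic forms of height $K^{O(1)}$ without a common zero. Each solution is $\varphi({\bf w})/g$, where $\bf w$ is primitive and $g$ divides a fixed non-zero integer of size $K^{O(1)}$.

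For given $g$, these $\bf w$ lie in $O(K^\e)$ lattices on which $g\mid2\varphi$. Indeed, a quadratic congruence to a prime power defines at most two $p$-adic discs, and twice an integer-valued quadratic has integral coefficients. Fix $g$ and the lattice. Factor $l_j\circ\varphi$ and $Q\circ\varphi$ into complex linear forms of norm 1. Fix the dyadic sizes of these factors and of $\bf w$, putting all sizes below $K^{-C}$ in one class.

Some class has $\gg mK^{-\e}$ non-proportional vectors. The upper bounds for the factors define a symmetric convex set containing them. On this set $\varphi/g\in C\B$ and $Q(\varphi/g)\ll D$. Its first minimum is $\ll(K^\e/m)^{1/2}$. The value of $2\varphi/g$ at a shortest vector satisfies \eqref{short}.

\emph{Lines.} A line corresponds to a plane in $\mathbb R^4$. Its points with $y_j\sim N_j$, $|\eta|\le\delta$ and position in $B$ form a semialgebraic set of bounded complexity. So their directions form $O(1)$ sectors, and these define the pieces.

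Let $\bf a,b$ be the extreme solutions of a sector. On the parallelogram $\{c_1{\bf a}+c_2{\bf b}:|c_j|\le1\}\subset C\B$ we have $Q\ll D$, by interpolation from the segment $[{\bf a},{\bf b}]$. If $s_1\le s_2\le1$ are its successive minima, then $m\ll1/(s_1s_2)$. Fix a small constant $c_0$. If $s_2>c_0$, a shortest vector satisfies \eqref{short}.

Suppose that $s_2\le c_0$. The region $Cs_2\le c_j\le2Cs_2$ contains $\gg s_2/s_1\gg s_2^2m$ lattice points with $Q\ne0$, since $Q$ vanishes in at most four directions. Their positions lie in $B$, so each is obtained $O(1)$ times. Hence all these pieces contribute
\begin{equation}\label{ind}
\ll\sum_{s\ll c_0,\ s\ \rm dyadic}s^{-2}\,\#\{{\bf n}:\ n_j\asymp sN_j,\ 0<|\eta|\ll\delta\}.
\end{equation}

It remains to count the squares, of a given side $\ell$, that admit \eqref{short} for a given dyadic $\varsigma\le1$. Each contributes $O(K^\e/\varsigma)$ solutions. In the rest of this subsection we omit factors $K^\e$. By \eqref{norm}, we have $L_3({\bf e})\ll\varsigma\ell^2$ for every base point $\xi\in B$. Let $t=|e_3|/K\le\varsigma$.

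\smallskip
\emph{Case 1: $t\ge C\varsigma\ell$.} Put $\omega=\varsigma\ell/t$, so that $\ell\le\omega\le1/C$. The bounds for $L_1,L_2,L_3$ give
\begin{equation}\label{tau}
\tau_1/\tau_3,\ \tau_2/\tau_3=1+O(\omega),\qquad\tau_4/\tau_3=1+O(\omega(\kappa_1\kappa_2)^{1/2}).
\end{equation}
After a change of sign, $e_j\asymp tN_j$ and ${\bf e}=t\Phi(\xi_0,W_0)$, with $B$ within $O(\omega)$ of $\xi_0$. By \eqref{L},
$$p_4(\xi)\psi_\xi(\xi_0-\xi)+W_0\ll\varsigma\ell^2/t\qquad(\xi\in B).$$
The left side has a uniformly non-degenerate critical point at $\xi_0$. By the Morse lemma, the inequality holds near $\xi_0$ on a set of area $\ll(\varsigma\ell^2/t)\log K$. So each $\bf e$ serves $O(\varsigma/t)$ squares and accounts for $O(1/t)$ solutions. Restrict $t$ to a dyadic range.

By Lemma 5 there are $O(\varsigma^4tZ)$ vectors with $Q({\bf e})\ne0$, and they contribute $O(\varsigma^4Z)$. The vectors of the second kind in Lemma 2 contribute $O((tXK)^{1/2})$.

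The remaining vectors have $e_1=e_j$ and $e_k=e_l$, where $\{j,k,l\}=\{2,3,4\}$. There are $O(t^2N_1K)$ of them, and they contribute $O(tN_1K)$. For a second bound, note that $N_1\asymp N_2$ here, and that $N_1\asymp K$ if $j\ne2$. By \eqref{tau}, throughout $B$,
$$4\prod_{i=2}^4(p_1+p_i)=(p_1^2-p_j^2)(p_1-p_j)+(p_k^2-p_l^2)(p_k-p_l)\ll\omega\kappa_1.$$
The factorization in Lemma 3 then gives $Q({\bf n})\ll\omega D$ for the solutions in $B$. By Lemma 5 there are $O(\omega Z)$ such solutions in all. The smaller of the two bounds is $O((\rho N_1KZ)^{1/2})$.

\smallskip
\emph{Case 2: $t<C\varsigma\ell$.} Now $e_1\ll\varsigma\ell N_1=o(1)$. So $e_1=0$ and $Q({\bf e})=F^2$, where $F=(e_2+e_3-e_4)^2-4e_2e_3$. Since $\mu\ge1/2$, throughout $B$ we have
\begin{equation}\label{case2}
\frac{e_2}v+e_3-\frac{e_4}{1+u+v}\ll\varsigma\ell^2K\kappa_1=o(\kappa_1).
\end{equation}
Put $E=\max(|e_3|,|e_4|)$. Then $E\ge1$ and $e_2\ll\kappa_2E$. We may suppose that $|e_4|=E$, because exchanging the indices 3 and 4 changes $(u,v)$ by a map with Jacobian of modulus $\asymp1$.

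For given $v$, \eqref{case2} confines $u$ to a set of measure $O(\varsigma\ell^2K\kappa_1/E)$. It also implies
$$(e_2+e_3v)(1+v)-e_4v\ll E\kappa_1\kappa_2.$$
This polynomial has a coefficient of modulus $\gg E$, so $v$ lies in a set of measure $O((\kappa_1\kappa_2)^{1/2})$. Thus $\bf e$ serves $O(\varsigma K/E)$ squares. For $E$ in a dyadic range, each value of $F$ arises from $O(E)$ vectors, by the divisor bound. As $|F|\le\varsigma^2D^{1/2}$, Case 2 contributes $O(K+\varsigma^2KD^{1/2})$.

\smallskip
By Lemma 8, the contribution of each $\varsigma$ is also $O(K^f/\varsigma)$. We take weighted geometric means of this with $\varsigma^4Z$ and with $\varsigma^2KD^{1/2}$. Apart from \eqref{ind}, the number of solutions is then $O(K^{b+\e})$, where
$$b=\max\Big(f,\ \frac{4f+z}5,\ \frac{4f+2+\nu}6,\ 1,\ \frac{1+\alpha+\beta}2,\ \frac{1+\alpha+z-\mu}2\Big).$$

\subsection{Completion of the proof}

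We have $\Pi^{3/4}\delta^{3/7}\asymp K^{b_0}$, where
$$b_0=(18+15\alpha+9\beta+12\nu)/28.$$
The functions $h^3/(\lambda\mu)$ and $-(\lambda\mu^2)^{1/3}$ are convex for positive arguments. So $b-b_0$ is convex in $(\alpha,\beta,\nu,\mu)$. Hence the triples $(\alpha,\beta,\nu)$ for which some $\mu$ satisfies \eqref{mu} and $b\le b_0$ form a convex set $\cal G$. Substitution shows that $\cal G$ contains the following points.
$$
\begin{array}{c|c|c|c|l}
(\alpha,\beta,\nu)&\mu&f\le&b\le&b_0\\ \hline
(0,\,2/5,\,1)&0.5&0.943&1.129&1.2\\
(1/2,\,1/2,\,1)&0.7&1.286&1.392&1.5\\
(0,\,1,\,13/16)&0.6&1.190&1.277&1.3125\\
(0,\,1,\,5/4)&0.6&1.290&1.445&1.5\\
(1,\,1,\,7/6)&1&1.878&1.953&2\\
(1,\,1,\,35/48)&1&1.774&1.782&1.8125\\
(23/29,\,23/29,\,107/174)&0.88&1.522&1.535&1.586\ldots\\
(5/17,\,1,\,41/102)&0.74&1.291&1.292&1.294\ldots
\end{array}
$$

If $b_0\ge1+(\alpha+\beta)/2$, then \eqref{RS} proves \eqref{spacing}. Assume the contrary. If $b_0\le\nu+(\alpha+\beta)/2$, our triple lies in the polytope
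$$\Omega:\quad0\le\alpha\le\beta\le1,\qquad\frac{18+\alpha-5\beta}{16}\le\nu\le\frac{10-\alpha+5\beta}{12}.$$
Its vertices are the first five points of the table and $(1,1,7/8)$, which lies between the fifth and the sixth. So $\Omega\subset\cal G$.

If $b_0>\nu+(\alpha+\beta)/2$, then Lemmas 3 and 5 prove \eqref{spacing} unless
$$z>b_0\qquad\text{and}\qquad\tfrac35(\alpha+\beta)+\tfrac25z>b_0.$$
In that event, decrease $\nu$ until $z=b_0$. The second inequality persists because $2/5<3/7$, and it becomes $17\alpha+41\beta>46$. We thus reach the triangle spanned by the last three points of the table. If we increase $\nu$ instead, we reach $\Omega$. So our triple again lies in $\cal G$.

For triples in $\cal G$ we prove \eqref{spacing}, with a constant $C_\e$, by induction on $[\log_2K]$. Let $Y$ denote its right side. The imprimitive vectors contribute at most $C_\e Y\sum_{g\ge2}g^{-3}<C_\e Y/4$. The sum \eqref{ind}, over all choices of signs, is $O(c_0C_\e Y)$. This is below $C_\e Y/4$ when $c_0$ is small. The other solutions number $O(Y)$, with a constant independent of $C_\e$. For large $C_\e$ the induction closes. This proves Theorem 2, and with it Theorem 1. \qed

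\end{document}
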